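\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\def\Pr{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}[theorem]
\newtheorem{example}{Example}

\begin{document}
\title{Exact Delay Asymptotics for Incremental Redundancy over Markov Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A codeword of random length is cut into $r$ trunks, which are sent cyclically over a Markov erasure channel until the receiver can decode. Yang, Tan, Shroff and El Gamal gave two bounds, in general different, on the decay rate of the delay. We find the exact rate for every $r$ and every irreducible aperiodic finite-state channel. At most $r$ code rates are excluded, and none if erasure bursts can be arbitrarily long. The rate has a phase transition in the tail exponent of the codeword length. For geometric lengths, we determine the tail up to a constant factor below the transition. Above it the rate saturates, and we determine the order of the second term of the log-probability, which depends on the arithmetic of the code rate. We also treat bounded codewords on all time scales. For a decoder without memory, we sharpen the known threshold theorem and show that the tail at the threshold is of Weibull type.
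\end{abstract}

\section{Introduction}
A protocol that restarts a packet after each failure can turn light-tailed packet lengths into heavy-tailed delays \cite{AFLRS,JT}. If the lengths are bounded, the effect survives in the main body of the delay distribution \cite{TS,JS}. Yang, Tan, Shroff and El Gamal \cite{YTSE} asked how far erasure coding removes it.

In their model, a codeword can be decoded once more than a fraction $\beta$ of its bits have arrived. Its length has an exponential tail with rate $\lambda$, and the channel is Markovian with capacity $\gamma$. A \emph{decoder that uses memory} collects bits from $r$ trunks, which are sent in round-robin order. A \emph{decoder that does not use memory} must succeed on a single copy of the codeword.

For the first decoder, \cite[Theorem 1]{YTSE} gives a formula for the decay rate of the delay when $r=1$, and two bounds when $r>1$. If $\beta>\gamma$, neither bound depends on $r$, so the bounds do not measure the gain from incremental redundancy. For the second decoder, \cite[Theorem 3]{YTSE} gives a power-law exponent when $\beta>\gamma$ and an exponential rate when $\beta<\gamma$, and leaves out $\beta=\gamma$. We know of no sharper results for this model. Related work on Markov erasure channels \cite{KCP} and on incremental redundancy \cite{HCWP} takes the block length to be fixed.

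\subsection*{Contribution}
\begin{itemize}
\item We find the exact decay rate for the decoder with memory, for all $r$, under weaker assumptions on the channel and the length (Theorem \ref{t1}). The rate can lie strictly between the bounds of \cite{YTSE}. It can also lie below the lower one, which therefore needs correction. Beyond a critical value $\lambda_c$, it depends on neither $\lambda$ nor $r$.
\item For geometric lengths we go beyond the decay rate, on both sides of $\lambda_c$ (Theorem \ref{t2}).
\item For lengths bounded by $b$, we find the decay rate at time $t$ as a function of $t/b$ (Theorem \ref{t3}). The corresponding result in \cite{YTSE} concerns a window of bounded width.
\item For the decoder without memory, we settle the case $\beta=\gamma$ and refine the other two cases (Theorem \ref{t4}).
\end{itemize}

The use of Kronecker powers for whole rounds comes from \cite{YTSE}. We extend it to incomplete rounds. We also need to control short codewords that fail a very large number of times. For this we adapt the comparison between Kronecker powers and the joint spectral radius due to Blondel and Nesterov \cite{BN}. Prefactors are obtained by the change of measure of Bahadur and Ranga Rao \cite{BR}.

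Section \ref{model} sets up the model. Sections \ref{mem} and \ref{nomem} state the results for the two decoders, Section \ref{ex} gives examples, and Section \ref{proofs} contains the proofs.

\section{System Model}\label{model}
Let $\{Y_i\}_{i\ge0}$ be an irreducible aperiodic Markov chain on $d$ states, with transition matrix $\Pi$ and arbitrary initial law $\nu$. Let $\chi$ be a nonconstant $\{0,1\}$-valued function of the state. One bit is sent in each slot $i\ge1$, and it is erased if $\chi(Y_i)=1$. This includes the order-$k$ channels of \cite{YTSE}, and hidden Markov channels such as the Gilbert--Elliott channel.

The capacity $\gamma\in(0,1)$ is the stationary probability of a successful slot. Let $\gamma_-$ and $\gamma_+$ be the least and greatest fractions of successful slots along a cycle of the transition graph. Thus $\gamma_-=0$ exactly when erasure bursts can be arbitrarily long.

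The codeword length $L$ is independent of the channel and takes values in $r\mathbb N=\{r,2r,\dots\}$. We always assume
\begin{equation}\label{tail}
\lim_{x\to\infty}x^{-1}\log\Pr[L>x]=-\lambda,\qquad 0<\lambda<\infty,
\end{equation}
which is weaker than the local assumption in \cite{YTSE}. For the finer results we assume that $L$ is of geometric type:
\begin{equation}\label{geo}
c\,e^{-\lambda\ell}\le\Pr[L=\ell]\le Ce^{-\lambda\ell}\qquad\text{for all }\ell\in r\mathbb N.
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $A\asymp B$ if eventually $cB\le A\le CB$.

Given $L=\ell$, position $i$ of the codeword is sent in slots $i,\ell+i,2\ell+i,\dots$. A \emph{trunk} occupies $\ell/r$ slots and a \emph{round} occupies $\ell$ slots. The code rate is $\beta\in(0,1)$.

\begin{definition}[Decoder that uses memory]
$N^{(r)}$ is the least number of trunks after which more than $\beta L$ distinct positions have been received. The delay is $T^{(r)}=N^{(r)}L/r$. We write $T^{(r)}(b)$ for this delay conditioned on $L<b$.
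\end{definition}

\begin{definition}[Decoder that does not use memory]
Here $r=1$. $N_f$ is the index of the first round with more than $\beta L$ successful slots. The delay is $T_f=N_fL$.
\end{definition}

\begin{definition}
The code rate is \emph{regular} if $\beta\notin\{j\gamma_-/r:1\le j\le r\}$. If $\gamma_-=0$, every code rate is regular.
\end{definition}

\subsection*{Notations}
We write $\rho(M)$ for the spectral radius of $M$ and $\|M\|$ for its largest absolute row sum. $H$ is the binary entropy in nats, $[m]=\{1,\dots,m\}$, and $D=\operatorname{diag}(\chi)$.

\begin{notation}
For integers $n\ge1$ put $M_n(\theta)=\Pi^{\otimes n}e^{\theta D^{\otimes n}}$, and let $M_0(\theta)$ be the scalar $e^\theta$. Put $\varphi_n(\theta)=\log\rho(M_n(\theta))$. For $x=n+u$ with $0\le u<1$, define
\[
\varphi_x=(1-u)\varphi_n+u\varphi_{n+1},\qquad
I(x)=\sup_{\theta\ge0}\{\theta(1-\beta)-\varphi_x(\theta)\}.
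\]
For an i.i.d.\ channel with erasure probability $q=1-\gamma$, we have $\varphi_n(\theta)=\log(1-q^n+q^ne^\theta)$.
\end{notation}

\begin{notation}
For integers $h\ge0$ put
\[
E_h=\frac{r\,(\lambda+I(h/r))}{h+1}.
\]
Further, put
\[
\Lambda^{(r)}=\inf_{h\ge0}E_h,\qquad
\kappa=\sup_{n\in\mathbb N}\frac{I(n)}n,\qquad
\lambda_c=\sup_{h\ge0}\Big\{\frac{(h+1)\kappa}r-I(h/r)\Big\}.
\]
If $\beta<\gamma_-$, then $I(x)=\infty$ for $x\ge1$ (see the proof of Lemma \ref{fixed}), and we set $\kappa=\lambda_c=\infty$.
\end{notation}

\begin{notation}
For $S\subseteq[m]$ let $W_S=B_1\cdots B_m$, where $B_i=\Pi D$ for $i\in S$ and $B_i=\Pi$ otherwise. The sum of row $y$ of $W_S$ is the probability, given $Y_0=y$, that all slots in $S$ are erased. Call $S$ \emph{blocking} if $|S|\ge(1-\beta)m$. With maxima over blocking sets $S\subseteq[m]$, put
\[
p(m)=\max_S\|W_S\|,\qquad \kappa_m=-\frac1m\log\max_S\rho(W_S).
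\]
We write $p_\beta(m)$ and $\kappa(\beta)$ when the code rate varies.
\end{notation}

\section{Decoder that uses Memory}\label{mem}
\subsection{Codeword with infinite support}
A delay above $t$ occurs if the length just exceeds $rt/(h+1)$ and the first $h$ trunks do not suffice. This event has decay rate $E_h$. The first theorem says that the best choice of $h$ gives the true rate.

\begin{theorem}[Exact decay rate]\label{t1}
For every $r\ge1$ and every regular $\beta$,
\[
-\lim_{t\to\infty}\frac{\log\Pr[T^{(r)}>t]}t=\Lambda^{(r)}=\inf_{h\ge0}\frac{r\,(\lambda+I(h/r))}{h+1}.
\]
If $\lambda<\lambda_c$, then $\Lambda^{(r)}<\kappa$, and the set of minimizing $h$ is finite and nonempty. If $\lambda\ge\lambda_c$, then $\Lambda^{(r)}=\kappa$. For $\beta>\gamma_-$ we have $0<\kappa<\infty$ and $\kappa/r\le\lambda_c\le\kappa+H(\beta)$.
\end{theorem}
\begin{IEEEproof}Given in Section \ref{p1}.\end{IEEEproof}

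\begin{remark}\label{old}
In our notation, the lower and upper bounds on the rate in \cite[Theorem 1]{YTSE} are $\min\{\Lambda_1^o,\Lambda_3^o\}$ and $\min\{\Lambda_2^o,\Lambda_3^o\}$, where
\[
\Lambda_1^o=\inf_{n\ge1}\frac{\lambda+I(n)}{n+1},\qquad
\Lambda_2^o=\inf_{n\ge1}\frac{\lambda+I(n+1)}{n+1},\qquad
\Lambda_3^o=\frac{\lambda r}{\min\{r,\lceil r\beta/\gamma\rceil\}}.
\]
For $r=1$, Theorem \ref{t1} gives the value $\min\{\Lambda_1^o,\lambda\}$ stated there. Examples \ref{e1} and \ref{e2} compare the results for $r>1$. Example \ref{e3} shows that regularity cannot be dropped.
\end{remark}

Below $\lambda_c$, long delays are caused by codewords of length proportional to $t$. Above $\lambda_c$, they are caused by short codewords that lose the same positions in every round. The finer asymptotics differ accordingly.

\begin{theorem}[Beyond the decay rate]\label{t2}
Let $\beta$ be regular and assume \eqref{geo}.
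\begin{enumerate}
\item If $\lambda<\lambda_c$, then
\[
\Pr[T^{(r)}>t]\asymp
\begin{cases}
e^{-\Lambda^{(r)}t}&\text{if $I(h/r)=0$ for some minimizing $h$},\\
t^{-1/2}e^{-\Lambda^{(r)}t}&\text{otherwise}.
\end{cases}
\]
\item Let $\lambda>\lambda_c$, and let $\nu$ give positive mass to every state, as the stationary law does. Put
\[
\Psi(t)=\min_{\ell\in r\mathbb N}\{\ell+t(\kappa_\ell-\kappa)\}.
\]
Then $0<\Psi(t)=o(t)$, and for large $t$
\[
c\,e^{-C\Psi(t)}\le e^{\kappa t}\,\Pr[T^{(r)}>t]\le Ce^{-c\Psi(t)}.
\]
In particular, $\Pr[T^{(r)}>t]\asymp e^{-\kappa t}$ if and only if $\kappa_\ell=\kappa$ for some $\ell\in r\mathbb N$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}Given in Section \ref{p2}.\end{IEEEproof}

For common channels these quantities are explicit.

\begin{corollary}\label{cor}
If $\Pi$ is reversible with nonnegative eigenvalues, then $\gamma_-=0$ and $\kappa=-(1-\beta)\log\rho(\Pi D)$. For an i.i.d.\ channel, $\kappa=-(1-\beta)\log q$, and $\lambda_c=\kappa+H(\beta)$ when $r=1$. For an i.i.d.\ channel and any $r$, if \eqref{geo} holds and $\lambda>\lambda_c$, then
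\[
-\log\Pr[T^{(r)}>t]=\kappa t+
\begin{cases}
O(1)&\text{if $\beta$ is rational},\\
\Theta(t^{1/3})&\text{if $\beta$ is irrational with bounded partial quotients}.
\end{cases}
\]
\end{corollary}
\begin{IEEEproof}Given in Section \ref{pc}.\end{IEEEproof}

\begin{remark}
Thus the tail is not always of order $t^{a}e^{-\Lambda^{(r)}t}$ for some $a$, even for an i.i.d.\ channel and geometric lengths. At $\lambda=\lambda_c$ we determine only the decay rate. Example \ref{e4} shows that neither part of Theorem \ref{t2} extends to this point.
\end{remark}

\subsection{Codeword with finite support}
A bound on the length removes the small values of $h$ from the infimum.

\begin{theorem}\label{t3}
Let $\beta$ be regular. Let $b,t\to\infty$ with $t/b\to\tau\in[0,\infty]$, where $r\tau$ is not a positive integer. Then
\[
-\frac{\log\Pr[T^{(r)}(b)>t]}t\longrightarrow
\begin{cases}
\inf_{h\ge\lfloor r\tau\rfloor}E_h&\text{if }\tau<\infty,\\
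\kappa&\text{if }\tau=\infty.
\end{cases}
\]
\end{theorem}
\begin{IEEEproof}Given in Section \ref{p3}.\end{IEEEproof}

\begin{remark}
The limit is a step function of $\tau$, and the excluded values are its possible jumps. Suppose $\lambda<\lambda_c$, and let $h^*$ be the largest minimizer of $E_h$. The rate equals $\Lambda^{(r)}$ for $\tau<(h^*+1)/r$ and is strictly larger afterwards. So the main body of the distribution ends at $t\sim(h^*+1)b/r$. If $\lambda\ge\lambda_c$, the rate is $\kappa$ for all $\tau$.
\end{remark}

\section{Decoder that does not use Memory}\label{nomem}
When $\beta=\gamma$, a long codeword fails in each round with probability close to $1/2$. This gives a regime between the power law and the exponential tail. Put
\[
J=\sup_{\theta\in\mathbb R}\{\theta(1-\beta)-\varphi_1(\theta)\},
\]
which is $\Lambda_1(\beta,\Pi)$ in the notation of \cite{YTSE}.

\begin{theorem}[The full threshold phenomenon]\label{t4}
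Let $\gamma_-<\beta<\gamma_+$ and assume \eqref{geo} with $r=1$.
\begin{enumerate}
\item If $\beta>\gamma$, then $\Pr[T_f>t]\asymp\big(t/(\log t)^{3/2}\big)^{-\lambda/J}$.
\item If $\beta=\gamma$, then $\log\Pr[T_f>t]=-2\sqrt{\lambda t\log2}+O(t^{1/4})$.
\item If $\beta<\gamma$ and $\lambda\le J$, then $\Pr[T_f>t]\sim\Pr[L>t]$.
\item If $\beta<\gamma$ and $\lambda>J$, then $\log\Pr[T_f>t]=-Jt-(1+o(1))\sqrt{(\lambda-J)\,t\log t}$.
\end{enumerate}
Under \eqref{tail} alone, part 2 holds with error $o(\sqrt t)$.
\end{theorem}
\begin{IEEEproof}Given in Section \ref{p4}.\end{IEEEproof}

\begin{remark}
The leading exponents $\lambda/J$ and $\min\{\lambda,J\}$ are those of \cite[Theorem 3]{YTSE}. The constant in part 2 does not depend on the channel. Logarithmic corrections and Weibull tails are known in uncoded restart models \cite{AFLRS,JT}. As in those papers, we condition on the length and locate the lengths that dominate.
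\end{remark}

\section{Examples}\label{ex}
The numbers below are evaluations of the formulas above.

\begin{example}\label{e1}
Take the i.i.d.\ setting of \cite[Example 1]{YTSE}, with $\gamma=0.25$, $\beta=0.5$ and $\lambda=0.01$. For every $r$, the bounds in Remark \ref{old} evaluate to $3.33\times10^{-3}$ and $5\times10^{-3}$. The exact rates are as follows.
\[
\begin{array}{c|ccccc}
r&1&2&3&4&5\\\hline
\text{minimizing }h&2&5&7&10&12\\
10^3\Lambda^{(r)}&3.33&3.37&3.75&3.68&3.85
\end{array}
\]
In particular, the rate is not monotone in $r$, contrary to \cite[Remark 1.1]{YTSE}. Under \eqref{geo}, the factor $t^{-1/2}$ is present for $r=2,4$ and absent for $r=1,3,5$.
\end{example}

\begin{example}\label{e2}
Take an i.i.d.\ channel with $\gamma=0.5$, $\beta=0.24$, $\lambda=0.01$ and $r=2$. Both bounds in Remark \ref{old} equal $\Lambda_3^o=0.02$. However, $I(1/2)\approx0.0004$, and $\Lambda^{(2)}=E_1\approx0.0104$. The term $\Lambda_3^o$ overlooks atypical channel behaviour within the first round.
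\end{example}

\begin{example}\label{e3}
Consider the stationary channel in which an erasure is always followed by a success, and a success is followed by an erasure with probability $1/2$. Take $r=1$, $\lambda=1$ and the nonregular rate $\beta=\gamma_-=1/2$.

If $L$ is always odd, two failed rounds would require $L+1$ erasures in $2L$ slots, which is impossible. Hence $T^{(1)}\le2L$, and the decay rate is at least $1/2$. If instead $\Pr[L=2]>0$, alternating slots give $\Pr[T^{(1)}>t]\ge c\,2^{-t/2}$, and the rate is at most $\frac12\log2$. So at this code rate no formula in $\Pi,\beta,r,\lambda$ can give the decay rate.
\end{example}

\begin{example}\label{e4}
Take an i.i.d.\ channel, $r=1$, $\beta=1/2$, and \eqref{geo} with $\lambda=\lambda_c=\kappa+\log2$. Let $t=k!-1$ with $k$ large. For even $\ell\le k$ and $n=k!/\ell-1$,
\[
\Pr[T^{(1)}>t,L=\ell]\ge c\,e^{-\lambda\ell}\binom{\ell}{\ell/2}q^{n\ell/2}(1-q^n)^{\ell/2}\ge c\,\ell^{-1/2}e^{-\kappa t}.
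\]
Summing over $\ell$ shows that $e^{\kappa t}\Pr[T^{(1)}>t]$ is unbounded.
\end{example}

\section{Proofs}\label{proofs}
\subsection{Lemmas}
We use three known facts. The first two belong to Perron--Frobenius theory; see \cite{Mi} and \cite[Chapter 4]{PP}. Let $Q$ be an irreducible aperiodic stochastic matrix and $w$ a real function on its states. Put $M(\theta)=Qe^{\theta\operatorname{diag}(w)}$ and $\varphi(\theta)=\log\rho(M(\theta))$.
\begin{itemize}
\item[(F1)] $\varphi$ is analytic and convex on $\mathbb R$. Either it is linear or $\varphi''>0$ everywhere. The value $\varphi'(0)$ is the stationary mean of $w$. The limits $\varphi'(+\infty)$ and $\varphi'(-\infty)$ are the greatest and least means of $w$ along a cycle.
\item[(F2)] Each real $\theta_0$ has a complex neighbourhood on which $M(\theta)^m=e^{m\varphi(\theta)}(G(\theta)+O(\zeta^m))$ uniformly. Here $\zeta<1$, $G$ is analytic, and all entries of $G(\theta_0)$ are positive.
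\end{itemize}
These apply to $M_n$, because $\Pi^{\otimes n}$ is irreducible and aperiodic. The third fact is a case of Hwang's quasi-power theorem \cite{Hw,HK}.
\begin{itemize}
\item[(F3)] Let $Z_\ell$ be integer valued, with $\Ex e^{sZ_\ell}=e^{\ell\psi(s)+\xi(s)}(1+O(1/\ell))$ uniformly in a complex neighbourhood of $0$. Suppose that $\psi,\xi$ are analytic and $\psi''(0)>0$. Then the distribution function of $(Z_\ell-\ell\psi'(0))/\sqrt{\ell\psi''(0)}$ is uniformly within $O(\ell^{-1/2})$ of the standard normal one.
\end{itemize}

\begin{lemma}\label{br}
Let $Z_\ell$ be integer valued and let $\theta_0\ge0$. Suppose that $\Ex e^{\theta Z_\ell}=e^{\ell\varphi(\theta)}(G(\theta)+O(\zeta^\ell))$ uniformly in a complex neighbourhood of $\theta_0$, where $\varphi,G$ are analytic, $\zeta<1$, $G(\theta_0)>0$ and $\varphi''(\theta_0)>0$. Put $a=\varphi'(\theta_0)$. Then both $\Pr[Z_\ell\ge a\ell]$ and $\Pr[Z_\ell>a\ell]$ are
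\[
\tfrac12+O(\ell^{-1/2})\quad\text{if }\theta_0=0,\qquad\qquad
\asymp\ell^{-1/2}e^{-\ell(\theta_0a-\varphi(\theta_0))}\quad\text{if }\theta_0>0.
\]
\end{lemma}
\begin{IEEEproof}
The case $\theta_0=0$ follows at once from (F3). For $\theta_0>0$, let $\tilde\Pr$ have density $e^{\theta_0Z_\ell}/\Ex e^{\theta_0Z_\ell}$ and put $Z'=Z_\ell-a\ell$. Then
\[
\Pr[Z'\ge0]=e^{-\theta_0a\ell}\,\Ex e^{\theta_0Z_\ell}\;\tilde\Ex\big[e^{-\theta_0Z'};Z'\ge0\big],
\]
and likewise with strict inequalities. Fact (F3) applies under $\tilde\Pr$, with $\psi(s)=\varphi(\theta_0+s)-\varphi(\theta_0)$. It gives $\tilde\Pr[j\le Z'<j+1]\le C\ell^{-1/2}$ uniformly in $j$. For a large enough constant $K$, it also gives $\tilde\Pr[0<Z'\le K]\ge\ell^{-1/2}$ for large $\ell$. So the last expectation is of order $\ell^{-1/2}$ in both cases.
\end{IEEEproof}

For a codeword of length $\ell$, let $U_{h,\ell}$ be the number of positions still missing after $h$ trunks. Put $P_h(\ell)=\Pr[U_{h,\ell}\ge(1-\beta)\ell]$. By the definitions,
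\begin{equation}\label{cond}
\Pr[T^{(r)}>t\mid L=\ell]=P_{\lfloor rt/\ell\rfloor}(\ell).
\end{equation}
Deleting cycles from a path leaves at most $d$ states. Therefore
\begin{equation}\label{path}
\text{any $m$ consecutive slots contain at least $\gamma_-(m-d)$ successes.}
\end{equation}

\begin{lemma}[A fixed number of trunks]\label{fixed}
Let $\beta$ be regular, fix $h\ge0$, and put $x=h/r$. Then $I(x)<\infty$ if and only if $\beta>\min\{x,1\}\gamma_-$. As $\ell\to\infty$ in $r\mathbb N$,
\[
P_h(\ell)\asymp1\ \text{ if }I(x)=0,\qquad
P_h(\ell)\asymp\ell^{-1/2}e^{-\ell I(x)}\ \text{ if }0<I(x)<\infty.
\]
If $I(x)=\infty$, then $P_h(\ell)=0$ for large $\ell$.
\end{lemma}
\begin{IEEEproof}
The case $h=0$ is trivial. Write $x=n+u$ with $0\le u<1$. The first $u\ell$ positions have been sent $n+1$ times and the others $n$ times, so
\[
U_{h,\ell}=\sum_{i=1}^{u\ell}\prod_{j=0}^{n}\chi(Y_{j\ell+i})+\sum_{i=u\ell+1}^{\ell}\prod_{j=0}^{n-1}\chi(Y_{j\ell+i}).
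\]
Group the paths of the chain by the states $v_j=Y_{j\ell}$ and $w_j=Y_{j\ell+u\ell}$, $0\le j\le n$. Multiplying out the transition probabilities gives
\[
\Ex e^{\theta U_{h,\ell}}=\sum_{v,w}\nu(v_0)\,
\big[M_{n+1}(\theta)^{u\ell}\big]_{(v_0,\dots,v_n),(w_0,\dots,w_n)}\,
\big[M_n(\theta)^{(1-u)\ell}\big]_{(w_0,\dots,w_{n-1}),(v_1,\dots,v_n)}.
\]
For $u=0$ the first matrix is the identity, and for $n=0$ the second is a scalar. By (F2), near every real $\theta_0$,
\begin{equation}\label{qp}
\Ex e^{\theta U_{h,\ell}}=e^{\ell\varphi_x(\theta)}(G(\theta)+O(\zeta^\ell)),\qquad G(\theta_0)>0,
\end{equation}
with $G$ analytic and $\zeta<1$.

For $k\ge1$, the greatest cycle mean of $\chi^{\otimes k}$ in the product chain is $1-\gamma_-$. Projection on one coordinate gives the upper bound, and diagonal cycles attain it. Hence $\varphi_x'(+\infty)=1-\min\{x,1\}\gamma_-$. By regularity this differs from $1-\beta$, which leaves three cases.

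If $1-\beta>\varphi_x'(+\infty)$, then $I(x)=\infty$. The first $\min\{x,1\}\ell$ slots carry distinct positions, so \eqref{path} gives $P_h(\ell)=0$ for large $\ell$.

If $1-\beta<\varphi_x'(0)$, then $I(x)=0$. Chernoff's bound and \eqref{qp}, with a small negative $\theta$, give $P_h(\ell)\to1$.

Otherwise $\varphi_x'(0)\le1-\beta<\varphi_x'(+\infty)$. Then $\varphi_x$ is not linear, so (F1) applied to its two summands gives $\varphi_x''>0$. There is a unique $\theta_0\ge0$ with $\varphi_x'(\theta_0)=1-\beta$. It attains $I(x)$, and $I(x)=0$ exactly when $\theta_0=0$. Now apply Lemma \ref{br}.
\end{IEEEproof}

\begin{lemma}[Blocking sets]\label{block}
Let $\gamma_-<\beta<1$.
\begin{enumerate}
\item $0<\kappa<\infty$ and $-m^{-1}\log p(m)\to\kappa$. For integers $n\ge0$, we have $n\kappa-H(\beta)\le I(n)\le n\kappa$.
\item $\kappa(\cdot)$ is locally Lipschitz and strictly decreasing on $(\gamma_-,1)$.
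\item $p(m)\le Ce^{-\kappa m}$ for all $m$.
\item For every $\eps>0$ and all large $m$, there is a blocking $S\subseteq[m]$ such that every row sum of $W_S$ is at least $e^{-(\kappa+\eps)m}$.
\item $\kappa_m\ge\kappa$ and $\kappa_m\to\kappa$. Also $E_h\to\kappa$, and $\kappa/r\le\lambda_c\le\kappa+H(\beta)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Take $S$ and a starting state that attain $p(m)$, and run $n$ independent copies of the channel from that state. With probability $p(m)^n$, all copies erase all of $S$. In that case they have at least $(1-\beta)m$ common erasures. By Chernoff's bound,
\[
p(m)^n\le e^{-\theta(1-\beta)m}\|M_n(\theta)^m\|\qquad(\theta\ge0).
\]
Thus $\liminf_m(-m^{-1}\log p(m))\ge I(n)/n$ for each $n$, and this lower limit is at least $\kappa$.

Conversely, suppose a codeword of length $m$ is undecoded after $n$ rounds. Then some set of $\lceil(1-\beta)m\rceil$ positions was erased in each round. By the union bound and the Markov property, this has probability at most $e^{mH(\beta)+o(m)}p(m)^n$. Lemma \ref{fixed} with $r=1$ now gives
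\[
n\limsup_m\big(-m^{-1}\log p(m)\big)\le I(n)+H(\beta)<\infty.
\]
Divide by $n$, use $I(n)\le n\kappa$, and let $n\to\infty$. This shows that the limit exists and equals $\kappa$. The same display then gives $\kappa<\infty$ and $n\kappa\le I(n)+H(\beta)$. Finally, $\varphi_n'(0)=(1-\gamma)^n<1-\beta$ for large $n$, so $I(n)>0$ and $\kappa>0$.

2) The function $\kappa(\cdot)$ is a supremum of affine functions, hence convex. It is finite and positive on $(\gamma_-,1)$. Its defining formula gives $\kappa(1)=0$, since $\varphi_n(\theta)\ge0$ for $\theta\ge0$. Both claims follow.

3) Fix $g$ such that all entries of $\Pi^g$ are at least $c_0>0$. Let $S$ attain $p(m)$. The shifted set $g+S\subseteq[m+g]$ has matrix $\Pi^gW_S$, whose row sums are all at least $c_0p(m)$. Define $\beta'$ by $(1-\beta')(m+g)=(1-\beta)m$. Repeating the shifted set $k$ times gives $p_{\beta'}(k(m+g))\ge(c_0p(m))^k$. Letting $k\to\infty$, we obtain
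\[
c_0p(m)\le e^{-(m+g)\kappa(\beta')}.
\]
Since $\beta'-\beta=O(1/m)$, part 2 gives $\kappa(\beta')\ge\kappa-O(1/m)$.

4) Choose $\beta'\in(\gamma_-,\beta)$ with $\kappa(\beta')<\kappa+\eps$. Take a set attaining $p_{\beta'}(m-g)$ and shift it by $g$. For large $m$ the result is blocking, and its row sums are at least $c_0p_{\beta'}(m-g)\ge e^{-(\kappa+\eps)m}$.

5) For blocking $S\subseteq[m]$ we have $\|W_S^k\|\le p(km)$, so $\kappa_m\ge\kappa$. The spectral radius of a nonnegative matrix is at least its least row sum, so part 4 gives $\kappa_m\to\kappa$.

For $\theta\ge0$ we have $M_{n+1}(\theta)\le M_n(\theta)\otimes\Pi$ entrywise. Hence $\varphi_{n+1}(\theta)\le\varphi_n(\theta)$, and $I$ is nondecreasing. With $n=\lfloor h/r\rfloor$, part 1 yields
\[
n\kappa-H(\beta)\le I(h/r)\le(n+1)\kappa.
\]
This gives $E_h\to\kappa$. Since $(h+1)/r\le n+1$, it also gives $\lambda_c\le\kappa+H(\beta)$. The term $h=0$ gives $\lambda_c\ge\kappa/r$.
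\end{IEEEproof}

The next estimate is uniform in the number of trunks. A direct union bound over blocking sets would give it with $\kappa+H(\beta)$ in place of $\lambda_c$. To reach $\lambda_c$, we take the union bound only after many rounds, when few blocking sets remain available.

\begin{lemma}[Uniform bound]\label{unif}
Let $\beta>\gamma_-$ and $\eps>0$. There is a constant $C$ such that, for all $t\ge0$ and $\ell\in r\mathbb N$,
\[
\Pr[T^{(r)}>t\mid L=\ell]\le Ce^{-\kappa t+(\lambda_c+\eps)\ell}.
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{cond}, it is enough to prove, for all $h$ and $\ell$, that
\begin{equation}\label{goal}
P_h(\ell)\le Ce^{-\kappa(h+1)\ell/r+(\lambda_c+\eps)\ell}.
\end{equation}
Choose $\eta\in(0,1/2)$ with $H(\eta)\le\eps$ and $\beta-\eta>\gamma_-$. Then $\kappa'=\kappa(\beta-\eta)>\kappa$, so we can fix $n_0$ with $n_0\kappa'\ge(n_0+1)\kappa+\log4$. For the finitely many $h<(n_0+1)r$, Lemma \ref{fixed} and the definition of $\lambda_c$ give
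\begin{equation}\label{small}
P_h(\ell)\le Ce^{-\ell I(h/r)}\le Ce^{-\kappa(h+1)\ell/r+\lambda_c\ell}.
\end{equation}

Write any larger $h$ as $h_0+kr$, with $n_0r\le h_0<(n_0+1)r$ and $k\ge1$. Put $U=U_{h_0,\ell}$ and $m=\lceil(1-\beta)\ell\rceil$. Failure after $h$ trunks requires that some $m$ of the $U$ missing positions be erased at all their appearances in the next $k\ell$ slots. These appearances form a blocking subset of those slots. By the Markov property and part 3 of Lemma \ref{block},
\begin{equation}\label{ub}
P_h(\ell)\le p(k\ell)\,\Ex\binom Um\le Ce^{-\kappa k\ell}\,\Ex\binom Um.
\end{equation}
If $m\le U<(1-\beta+\eta)\ell$, then $\binom Um\le\binom\ell{U-m}\le e^{\ell H(\eta)}$. For larger $U$ we use $\binom Um\le2^\ell$. A union bound over the set of missing positions, applied to the first $n_0$ rounds, gives
\[
\Pr[U\ge(1-\beta+\eta)\ell]\le2^\ell p_{\beta-\eta}(n_0\ell)\le C2^\ell e^{-n_0\kappa'\ell}.
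\]
Therefore
\[
\Ex\binom Um\le e^{\eps\ell}P_{h_0}(\ell)+Ce^{-(n_0+1)\kappa\ell}\le Ce^{-\kappa(h_0+1)\ell/r+(\lambda_c+\eps)\ell},
\]
by \eqref{small} and $(h_0+1)/r\le n_0+1$. Inserting this in \eqref{ub} proves \eqref{goal}.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{t1}}\label{p1}
\begin{IEEEproof}
Put $t_h=rt/(h+1)$ and $t_{-1}=\infty$. By \eqref{cond},
\[
\Pr[T^{(r)}>t]=\sum_{h\ge0}\Sigma_h,\qquad
\Sigma_h=\sum_{t_h<\ell\le t_{h-1}}\Pr[L=\ell]\,P_h(\ell).
\]
Fix $h$. If $E_h=\infty$, then $\Sigma_h=0$ for large $t$, by Lemma \ref{fixed}. Otherwise that lemma and \eqref{tail} give
\begin{equation}\label{up}
\Sigma_h\le C\,\Pr[L>t_h]\,e^{-t_hI(h/r)}=e^{-E_ht+o(t)}.
\end{equation}
Also, \eqref{tail} implies $\Pr[t_h<L\le(1+\eps)t_h]=e^{-\lambda t_h+o(t)}$ for every $\eps>0$. For small $\eps$ we have $(1+\eps)t_h\le t_{h-1}$, and so
\begin{equation}\label{low}
\Pr[T^{(r)}>t,\ t_h<L\le(1+\eps)t_h]\ge e^{-(1+\eps)E_ht+o(t)}.
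\end{equation}

It remains to bound the terms with $h\ge K$, where $K\ge r$ is a large constant. They involve only lengths $\ell\le rt/K$. If $\beta>\gamma_-$, Lemma \ref{unif} gives
\begin{equation}\label{rest}
\sum_{h\ge K}\Sigma_h\le C\exp\{-\kappa t+(\lambda_c+1)rt/K\}.
\end{equation}
If $\beta<\gamma_-$, this sum vanishes for large $t$. Indeed, for $\ell\le t$ put $n=\lfloor t/\ell\rfloor$, so that $n\ell\ge t/2$. The event $T^{(r)}>t$ allows at most $\beta n\ell$ successes in the first $n\ell$ slots, which contradicts \eqref{path} for large $t$.

We have $E_h\to\kappa$, so $\Lambda^{(r)}\le\kappa$. Combining \eqref{up} and \eqref{rest} and letting $K\to\infty$ gives
\[
\limsup_{t\to\infty}t^{-1}\log\Pr[T^{(r)}>t]\le-\Lambda^{(r)}.
\]
The matching lower bound follows from \eqref{low}, on letting $\eps\to0$ and optimizing over $h$.

Finally, $E_h<\kappa$ is equivalent to $\lambda<(h+1)\kappa/r-I(h/r)$ when $\kappa<\infty$. So $\Lambda^{(r)}<\kappa$ exactly when $\lambda<\lambda_c$; for $\kappa=\infty$ both inequalities hold. In that case $E_h\to\kappa$ shows that the minimizers form a finite nonempty set. The remaining claims are in Lemma \ref{block}.
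\end{IEEEproof}

\subsection{Proof of Theorem \ref{t2}}\label{p2}
\begin{IEEEproof}
1) Since $\Lambda^{(r)}<\kappa$, for large $K$ the terms with $h\ge K$ have a sum exponentially smaller than $e^{-\Lambda^{(r)}t}$, by \eqref{rest} and the sentence following it. By \eqref{up}, the same holds for each nonminimizing $h<K$. For a minimizing $h$, put $a=0$ if $I(h/r)=0$ and $a=1/2$ otherwise. Lemma \ref{fixed} and \eqref{geo} give
\[
\Sigma_h\asymp\sum_{\ell\in r\mathbb N,\ t_h<\ell\le t_{h-1}}\ell^{-a}e^{-(\lambda+I(h/r))\ell}\asymp t^{-a}e^{-\Lambda^{(r)}t}.
\]
Summing over the minimizers proves part 1.

2) Here $\beta>\gamma_-$. Part 5 of Lemma \ref{block} gives $0<\Psi(t)=o(t)$. If $\kappa_\ell=\kappa$ for some $\ell\in r\mathbb N$, then $\Psi$ is bounded. Otherwise each term of the minimum tends to infinity with $t$ and is at least $\ell$, so $\Psi(t)\to\infty$.

\emph{Lower bound.} Let $\ell$ attain $\Psi(t)$. For large $t$ we have $\kappa_\ell\le\kappa+1$. Let $S\subseteq[\ell]$ attain $\kappa_\ell$, and put $k=\lceil t/\ell\rceil$. If $S$ is erased in each of the first $k$ rounds, the delay exceeds $t$. This has probability $\nu W_S^k\mathbf 1\ge c\|W_S^k\|\ge c\,\rho(W_S)^k$. Hence
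\[
\Pr[T^{(r)}>t]\ge c\,e^{-\lambda\ell-\kappa_\ell(t+\ell)}\ge c\,e^{-\kappa t-(\lambda+\kappa+1)\Psi(t)}.
\]

\emph{Upper bound.} Put $\delta_\ell=\min\{\kappa_\ell-\kappa,1\}$ and $A_\ell=e^{\kappa t}\Pr[T^{(r)}>t,L=\ell]$. With $\eps=(\lambda-\lambda_c)/4$, Lemma \ref{unif} gives
\begin{equation}\label{a1}
A_\ell\le Ce^{-3\eps\ell}.
\end{equation}
For a blocking $S\subseteq[\ell]$, let $V=e^{\kappa\ell}W_S$. Then $\rho(V)\le e^{-\ell\delta_\ell}$. Part 3 of Lemma \ref{block} gives $\|V^j\|\le C$, uniformly in $j\ge0$, $\ell$ and $S$. The Cayley--Hamilton theorem, applied to the $d\times d$ matrix $V^k$, therefore yields
\[
\|V^{kd}\|\le\sum_{i=1}^d\binom di\rho(V^k)^{i}\,\|V^{k(d-i)}\|\le Ce^{-k\ell\delta_\ell}\qquad(k\ge0).
\]
Take $k=\lfloor t/(d\ell)\rfloor$, so that $t-d\ell<kd\ell\le t$. A delay above $t$ requires some blocking set to be erased in each of the first $kd$ rounds. Thus, with $B=\log2+d\kappa+1$,
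\begin{equation}\label{a2}
A_\ell\le C2^\ell e^{\kappa(t-kd\ell)}e^{-k\ell\delta_\ell}\le Ce^{B\ell-t\delta_\ell/d}.
\end{equation}
Choose $\omega\in(0,1)$ with $\omega B-3(1-\omega)\eps\le-2\eps$. The geometric mean of \eqref{a1} and \eqref{a2}, with weights $1-\omega$ and $\omega$, gives
\[
A_\ell\le Ce^{-2\eps\ell-\omega t\delta_\ell/d}\le Ce^{-\eps\ell}e^{-c(\ell+t\delta_\ell)}.
\]
For large $t$ and all $\ell$, we have $\ell+t\delta_\ell\ge\min\{\Psi(t),t\}=\Psi(t)$. Summing over $\ell$ finishes the proof.
\end{IEEEproof}

\subsection{Proof of Corollary \ref{cor}}\label{pc}
\begin{IEEEproof}
On $L^2$ of the stationary law, $\Pi$ is self-adjoint and positive semidefinite. A zero diagonal entry would force a zero row. So every state has a loop, and $\gamma_-=0$.

Let $R$ be the positive semidefinite square root of $\Pi$. Since $R\mathbf 1=\mathbf 1$, we have $W_S\mathbf 1=RB_1'\cdots B_m'\mathbf 1$, where $B_i'=RDR$ for $i\in S$ and $B_i'=\Pi$ otherwise. These factors are self-adjoint, with $L^2$ operator norms $\rho(\Pi D)$ and $1$. Thus $\|W_S\|\le C\rho(\Pi D)^{|S|}$. If $S$ is an initial interval, then $\|W_S\|=\|(\Pi D)^{|S|}\|\ge\rho(\Pi D)^{|S|}$. Part 1 of Lemma \ref{block} now gives the formula for $\kappa$.

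For an i.i.d.\ channel, $\rho(\Pi D)=q$. For large $n$, direct maximization gives $I(n)=n\kappa-H(\beta)-\beta\log(1-q^n)$. So for $r=1$ the upper bound $\kappa+H(\beta)$ on $\lambda_c$ is an equality.

All row sums of $W_S$ equal $q^{|S|}$. Hence $\kappa_\ell-\kappa=\{\beta\ell\}\log(1/q)/\ell$, where $\{\cdot\}$ is the fractional part. For rational $\beta$ this vanishes at some $\ell\in r\mathbb N$.

If $\beta$ is irrational with bounded partial quotients, then so is $\alpha=r\beta$, and $\Psi(t)\asymp\min_{j\ge1}(j+t\{j\alpha\}/j)$. We have $\{j\alpha\}\ge c/j$ for all $j$, which gives $\Psi(t)\ge ct^{1/3}$. The denominators $j$ of the convergents below $\alpha$ satisfy $\{j\alpha\}<1/j$, and consecutive ones have bounded ratio. Taking one with $j\asymp t^{1/3}$ gives $\Psi(t)\le Ct^{1/3}$. Now apply part 2 of Theorem \ref{t2}, noting that $\nu$ plays no role for an i.i.d.\ channel.
\end{IEEEproof}

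\subsection{Proof of Theorem \ref{t3}}\label{p3}
\begin{IEEEproof}
Since $\Pr[L<b]\to1$, it suffices to estimate $\Pr[T^{(r)}>t,L<b]$.

Let $\tau<\infty$. Eventually every $\ell<b$ has $\lfloor rt/\ell\rfloor\ge\lfloor r\tau\rfloor$, so the probability is at most $\sum_{h\ge\lfloor r\tau\rfloor}\Sigma_h$. As $\inf_{h\ge\lfloor r\tau\rfloor}E_h\le\kappa$, the upper bound follows from \eqref{up} and \eqref{rest} exactly as in Section \ref{p1}. If $h\ge\lfloor r\tau\rfloor$, then $h+1>r\tau$. So for small $\eps$ we eventually have $(1+\eps)t_h<b$, and \eqref{low} gives the lower bound.

Let $\tau=\infty$. For each $K$, eventually only the terms with $h\ge K$ occur. If $\beta<\gamma_-$, they vanish for large $t$. If $\beta>\gamma_-$, then \eqref{rest} gives the upper bound. For the lower bound, fix a large $\ell$ in the support of $L$, and take $S\subseteq[\ell]$ from part 4 of Lemma \ref{block}. Erasing $S$ in each of the first $\lceil t/\ell\rceil$ rounds gives, once $b>\ell$,
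\[
\Pr[T^{(r)}>t,L<b]\ge\Pr[L=\ell]\,e^{-(\kappa+\eps)(t+\ell)}.
\]
Let $t\to\infty$ and then $\eps\to0$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{t4}}\label{p4}
\begin{IEEEproof}
By (F1), $\varphi_1''>0$, and there is a unique $\theta_0$ with $\varphi_1'(\theta_0)=1-\beta$. It attains $J$ and has the sign of $\gamma-\beta$. Let $F_\ell(y)$ be the probability that a round of length $\ell$ fails, given the state $y$ just before it. Apply (F2) and Lemma \ref{br} to the number of erasures in the round, or to its negative if $\theta_0<0$. Uniformly in $y$,
\begin{equation}\label{round}
\begin{aligned}
1-F_\ell(y)&\asymp\ell^{-1/2}e^{-J\ell}&&\text{if }\beta>\gamma,\\
F_\ell(y)&=\tfrac12+O(\ell^{-1/2})&&\text{if }\beta=\gamma,\\
F_\ell(y)&\asymp\ell^{-1/2}e^{-J\ell}&&\text{if }\beta<\gamma.
\end{aligned}
\end{equation}
Write $n=\lfloor t/\ell\rfloor$ and $\pi_\ell=\Pr[T_f>t,L=\ell]$. By the Markov property,
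\begin{equation}\label{prod}
\Pr[L=\ell]\min_yF_\ell(y)^n\le\pi_\ell\le\Pr[L=\ell]\max_yF_\ell(y)^n.
\end{equation}

We first show that each fixed length $\ell$ is negligible. Averaging along a cycle with success fraction $\gamma_+$ gives a path of $\ell$ slots with more than $\beta\ell$ successes. Take $g$ with $\Pi^g>0$. Whatever the past, any $g+1$ consecutive rounds then contain a successful one with probability bounded away from zero. So $\pi_\ell=O(e^{-c_\ell t})$ for some $c_\ell>0$.

If $\beta<\gamma$, we need more. Let $v$ be a positive right eigenvector of $M_1(\theta_0)$, and consider the chain
\[
\tilde\Pi(y,z)=\Pi(y,z)\,e^{\theta_0\chi(z)-\varphi_1(\theta_0)}\,v(z)/v(y).
\]
A path with $n$ failed rounds has at least $(1-\beta)n\ell$ erasures. Its probability under $\Pi$ is thus at most $Ce^{-Jn\ell}$ times its probability under $\tilde\Pi$. The two chains have the same graph, so the previous paragraph applies to $\tilde\Pi$. This gives $\pi_\ell=O(e^{-(J+c_\ell)t})$ for some $c_\ell>0$. In all four parts we may therefore assume $\ell\ge\ell_0$, for any fixed $\ell_0$.

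1) Let $s$ solve $s^{3/2}e^{Js}=t$, so that $s\sim(\log t)/J$. For $\ell\ge s$ we have $n(1-F_\ell(y))\le C$. By \eqref{prod}, these lengths contribute $\asymp\Pr[L\ge s]\asymp e^{-\lambda s}$. For $\ell_0\le\ell<s$ we have $n(1-F_\ell(y))\ge ce^{J(s-\ell)}$. These lengths contribute at most
\[
Ce^{-\lambda s}\sum_{\ell<s}e^{\lambda(s-\ell)}\exp\{-ce^{J(s-\ell)}\}\le Ce^{-\lambda s}.
\]
Since $e^{-\lambda s}=(t/s^{3/2})^{-\lambda/J}$, part 1 follows.

2) Choose $\ell_0$ so that $F_\ell(y)\le e^{-1/2}$ for $\ell\ge\ell_0$. The lengths outside $[\sqrt t/K,K\sqrt t]$ contribute at most $Ce^{-K\sqrt t/2}+\Pr[L>K\sqrt t]$, which is negligible for a large constant $K$. Inside this interval, \eqref{round} and \eqref{prod} give
\[
\pi_\ell=\Pr[L=\ell]\exp\{-(t/\ell)\log2+O(t^{1/4})\}.
\]
There are $O(\sqrt t)$ such terms. The function $\lambda\ell+(t/\ell)\log2$ has minimum $2\sqrt{\lambda t\log2}$, attained at $s=\sqrt{t\log2/\lambda}$. Rounding $s$ changes the value by $O(1)$. This proves part 2 under \eqref{geo}.

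Under \eqref{tail}, use $\Pr[L=\ell]\le e^{-\lambda\ell+o(\ell)}$ for the upper bound. For the lower bound, use $\Pr[s<L\le(1+\eps)s]=e^{-\lambda s+o(s)}$ and let $\eps\to0$.

3) Put $\mu=\lambda-J$. For $\beta<\gamma$, \eqref{round} and \eqref{prod} give a constant $A$ such that, for all large $\ell$ and all $t$,
\begin{equation}\label{two}
c\,(A\sqrt\ell)^{-n}\le\pi_\ell\,e^{\mu\ell+J(n+1)\ell}\le C\,(A/\sqrt\ell)^{n}.
\end{equation}
If $\lambda\le J$, then $\mu\ell+J(n+1)\ell\ge\lambda(n+1)\ell$. For each $n\ge1$, the sum of $e^{-\lambda(n+1)\ell}$ over $\ell>t/(n+1)$ is at most $e^{-\lambda t}/(1-e^{-\lambda})$. Hence
\[
\sum_{\ell_0\le\ell\le t}\pi_\ell\le Ce^{-\lambda t}\sum_{n\ge1}(A/\sqrt{\ell_0})^n,
\]
with $C$ independent of $\ell_0$. For large $\ell_0$ this is an arbitrarily small multiple of $\Pr[L>t]$. The lengths above $t$ contribute exactly $\Pr[L>t]$.

4) Now $\mu>0$. Put $R=\sqrt{\mu t\log t}$ and take $\ell_0\ge e^2A^2$. Since $(n+1)\ell>t$, \eqref{two} gives
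\[
e^{Jt}\pi_\ell\le C\exp\{-\mu\ell-n\log(\sqrt\ell/A)\}.
\]
The sum of these bounds over $\ell\ge\ell_0$ outside $[\sqrt t/\log t,\sqrt t\log t]$ is $O(e^{-c\sqrt t\log t})$, which is negligible. Inside this interval, uniformly,
\[
\mu\ell+n\log(\sqrt\ell/A)=\mu\ell+(1+o(1))\frac{t\log t}{4\ell}\ge(1+o(1))R.
\]
This proves the upper bound.

For the lower bound, take $k=\lceil2\sqrt{\mu t/\log t}\,\rceil$ and $\ell=\lfloor t/k\rfloor+1$. Then $t<k\ell\le t+k$. For large $t$ we have $k\le\ell$, so $n=k-1$. Moreover $\mu\ell\sim R/2$, $n\log(A\sqrt\ell)\sim R/2$ and $k=o(R)$. So \eqref{two} gives $\pi_\ell\ge\exp\{-Jt-(1+o(1))R\}$.
\end{IEEEproof}

\section{Conclusion}
With decoder memory, the delay decays at the rate $\inf_h r(\lambda+I(h/r))/(h+1)$ for every regular code rate. Lighter-tailed lengths and more trunks cannot raise this rate above $\kappa$, which is the cost per slot of erasing the most likely set containing a fraction $1-\beta$ of the slots. Bounding the length restricts the range of $h$ in the same formula. Without decoder memory, the tail passes from a power law, through a Weibull tail at capacity, to an exponential tail.

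Two boundary cases are outside these descriptions. At a nonregular code rate, the decay rate can depend on more than the tail of $L$. At $\lambda=\lambda_c$, the rate is $\kappa$, but we have not determined the subexponential factor.

\end{document}
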